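\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\ddeg}{ddeg}
\newcommand{\ca}{\mathcal}
\newcommand{\pconv}{\rightsquigarrow}
\newcommand{\prece}{\preccurlyeq}
\newcommand{\x}{\times}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Kdh}{K^{\mathrm{dh}}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{introunique}{Theorem~\ref{unique}}
\newtheorem*{introdhmax}{Theorem~\ref{dhmax}}
\newtheorem*{introdhens}{Theorem~\ref{dhens}}
\theoremstyle{definition}
\newtheorem*{ass}{Assumption}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}

\title[Uniqueness of maximal immediate extensions]{A short proof of the uniqueness of maximal immediate\\ extensions of valued differential fields}
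\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pynn-Coates's theorem that an asymptotic valued differential field with small derivation and linearly surjective differential residue field has a unique maximal immediate extension.
The proof does not use asymptoticity, so it settles in full a conjecture of Aschenbrenner, van den Dries, and van der Hoeven.
We also recover Pynn-Coates's theorems on differential-algebraic maximality and on differential-henselizations.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a valued differential field of equicharacteristic $0$ with small derivation; its extensions are required to have small derivation too.
Kaplansky \cite{kaplansky} proved that a valued field of equicharacteristic $0$ has only one maximal immediate extension, up to isomorphism.
Aschenbrenner, van den Dries, and van der Hoeven conjectured that the same holds for the valued differential field $K$ if its differential residue field is linearly surjective (see \cite{maximext}).
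They proved this for monotone $K$ \cite[Theorem~7.4.3]{adh}, extending work of Scanlon \cite{scanlon}.
Van den Dries and Pynn-Coates \cite{dpc} treated value groups that are unions of convex subgroups of finite rank, and Pynn-Coates \cite[Theorem~3.5]{pc} treated asymptotic $K$.
The last proof is long, and we know of no other for that case.
We replace its technical part by an argument of about a page, which applies in all three cases and in general.

\begin{introunique}
Suppose that the differential residue field of $K$ is linearly surjective.
Then, up to isomorphism over $K$, there is exactly one maximal immediate extension of $K$, and exactly one differentially algebraic immediate extension of $K$ that is differential-algebraically maximal.
\end{introunique}

The other two main theorems of \cite{pc} rest on the same technical part, and we include their proofs as well.

\begin{introdhmax}
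Every differential-henselian $K$ with few constants is differential-algebraically maximal.
\end{introdhmax}

\begin{introdhens}
Every asymptotic $K$ with linearly surjective differential residue field has a differential-henselization.
It is minimal, and unique up to isomorphism over $K$.
\end{introdhens}

\subsection{Basic definitions and notation}
Our terminology is that of \cite{adh} and \cite{pc}, with ``differential'' and ``differentially'' often shortened to ``d''.
We write $v\colon K^{\x}\to\Gamma$ for the surjective valuation of $K$, with $v0=\infty$, and $\ca O$, $\bm k$, and $C$ for the valuation ring, the residue field, and the field of constants.
The relations $a\prece b$, $a\prec b$, and $a\asymp b$ stand for $va\ges vb$, $va>vb$, and $va=vb$.
\emph{Small derivation} means that $a\prec1$ implies $a'\prec1$.
It makes $\ca O$ a differential ring \cite[Lemma~4.4.2]{adh}, and the residue map $a\mapsto\bar a$ a morphism onto the differential field $\bm k$.
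The field $K$ has \emph{few constants} if $C\subseteq\ca O$, and is \emph{asymptotic} if $f\prec g\Leftrightarrow f'\prec g'$ for all nonzero $f,g\prec1$ in $K$.

Let $P\in K\{Y\}^{\neq}$, the set of nonzero d-polynomials over $K$.
Its \emph{complexity} $c(P)$ is the triple formed by its order $r$, its degree in $Y^{(r)}$, and its total degree; triples are compared lexicographically.
We write $P_i$ for its homogeneous part of degree $i$, and put
\[
P_{+a}\coloneqq P(a+Y),\qquad P_{\x g}\coloneqq P(gY),\qquad P_{+a,\x g}\coloneqq P(a+gY).
\]
Also $P_{i,\x g}\coloneqq(P_i)_{\x g}=(P_{\x g})_i$.
The least valuation of a coefficient of $P$ is denoted by $v(P)$, which gives meaning to $\prece$, $\prec$, and $\asymp$ for d-polynomials.

The differential field $\bm k$ is \emph{linearly surjective} if every d-polynomial of degree $1$ over $\bm k$ has a zero in $\bm k$; its derivation is then nontrivial.
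If in addition every $P\in\ca O\{Y\}$ with $P_0\prec1$ and $P_1\asymp1$ has a zero $y\prec1$ in $K$, then $K$ is \emph{d-henselian}.
An extension is \emph{immediate} if it enlarges neither $\Gamma$ nor $\bm k$.
We say that $K$ is \emph{maximal} (\emph{d-algebraically maximal}) if it has no proper immediate (d-algebraic immediate) extension.
A \emph{d-henselization} of $K$ is an immediate d-henselian extension that embeds over $K$ into every other one.
It is \emph{minimal} if none of its proper differential subfields containing $K$ is d-henselian.

\subsection{Outline}
Section~\ref{sec:prelim} states the results that we quote.
They all come from \cite{adh} and are also used in \cite{pc}; the deepest is the Equalizer Theorem.
No result of \cite{pc} is assumed.

In \S\ref{sec:main} we derive the three theorems from Proposition~\ref{key}, which says that a minimal d-polynomial $G$ of a pseudocauchy sequence has dominant degree $1$ in the cut of that sequence.
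This reduction is not new: it follows \cite[\S\S7.4--7.5]{adh}, \cite[\S4]{dpc}, and \cite[\S3]{pc}.

Our contribution is the proof of Proposition~\ref{key} in \S\ref{sec:proof}.
It imitates the nonarchimedean form of Rolle's theorem: over an algebraically closed valued field of equicharacteristic $0$, a ball containing two roots of a polynomial contains a root of its derivative.
The Equalizer Theorem provides a smallest ball around a pseudolimit on which $G$ has dominant degree at least $2$.
A suitable first partial derivative of $G$ has positive dominant degree on that ball.
Since this derivative has lower complexity than $G$, the sequence must enter the ball, and from then on $G$ has dominant degree $1$.

Differentiating after multiplicative conjugation by an equalizer is an idea from \cite[\S14.4]{adh}, adapted in \cite[\S6.1]{pc}.
There one differentiates down to a quasilinear equation and finds a best approximating solution of it, which in \cite{pc} requires few constants.
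Reaching a situation where this works takes unravellers, Tschirnhaus refinements, and the Slowdown Lemma.
The point here is that no equation has to be solved, since positive dominant degree in the cut already contradicts minimality.
All those steps can then be omitted, as can coarsenings, monomial groups, and the passage to a saturated extension.

\subsection{Review of assumptions}
All valued differential fields below have equicharacteristic $0$ and small derivation, and embeddings respect the valuation and the derivation.
Any further hypothesis is stated where it is used.

\section{Preliminaries}\label{sec:prelim}

In this section, $P\in K\{Y\}^{\neq}$.

\subsection{Dominant degree and equalizers}
The \emph{dominant degree} $\ddeg P$ is the largest $i$ with $P_i\asymp P$.
It is the same over any extension of $K$.
If $P(0)=0$, then $\ddeg P\ges1$.

\begin{lem}[{\cite[4.5.1, 6.6.5--6.6.7]{adh}}]\label{basic}
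Let $a,b\in K$ and $g,h\in K^{\x}$.
\begin{enumerate}
\item If $g\asymp h$, then $P_{\x g}\asymp P_{\x h}$.
\item If $g\prece h$, then $\ddeg P_{\x g}\les\ddeg P_{\x h}$.
\item If $a-b\prece g$, then $\ddeg P_{+a,\x g}=\ddeg P_{+b,\x g}$.
\end{enumerate}
\end{lem}

By (i), the rule $v_P(vg)\coloneqq v(P_{\x g})$ defines a function $v_P\colon\Gamma\to\Gamma$.

\begin{thm}[{Equalizer Theorem \cite[6.0.1, 6.1.5]{adh}}]\label{equalizer}
Let $P,Q\in K\{Y\}^{\neq}$ be homogeneous, with $m=\deg P>n=\deg Q\ges0$.
Then $v_P-v_Q$ is strictly increasing.
If $(m-n)\Gamma=\Gamma$, then it takes the value $0$.
\end{thm}

Taking $Q=1$ shows that $v_P$ is strictly increasing when $P$ is homogeneous of positive degree.

\subsection{Dominant degree in a cut}
For pseudocauchy sequences (\emph{pc-sequences}) we refer to \cite[\S2.2]{adh}.
The notation $a_\rho\pconv a$ says that $a$ is a \emph{pseudolimit} of $(a_\rho)$, that is, $v(a-a_\rho)$ is eventually strictly increasing.
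A pc-sequence in $K$ is \emph{divergent} if it has no pseudolimit in $K$.
If $L$ is an immediate extension of $K$, then every element of $L\setminus K$ is a pseudolimit of a divergent pc-sequence in $K$.

Given a pc-sequence $(a_\rho)$ in $K$, we always put $g_\rho\coloneqq a_{\rho+1}-a_\rho$ and discard an initial segment so that $0\neq g_\sigma\prec g_\rho\asymp a_\sigma-a_\rho$ whenever $\sigma>\rho$.
Then for $a$ in an extension of $K$,
\begin{equation}\label{plim}
a_\rho\pconv a\quad\Longleftrightarrow\quad a-a_\rho\prece g_\rho\ \text{eventually}\quad\Longleftrightarrow\quad a-a_\rho\asymp g_\rho\ \text{for all}\ \rho.
\end{equation}
Two pc-sequences in $K$ are \emph{equivalent} if they have the same pseudolimits in every valued field extension.
If $a_\rho\pconv a$ and the elements $b_\rho\in K$ satisfy $b_\rho-a\asymp g_\rho$ for all $\rho$, then $(b_\rho)$ is a pc-sequence equivalent to $(a_\rho)$ \cite[Lemma~2.2.17]{adh}.

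By Lemma~\ref{basic}(ii) and (iii), the natural number $\ddeg P_{+a_\rho,\x g_\rho}$ is nonincreasing in $\rho$.
As in \cite{dpc}, its eventual value is the \emph{dominant degree of $P$ in the cut of $(a_\rho)$}, written $\ddeg_{\bm a}P$.
For any pseudolimit $a$ of $(a_\rho)$ in an extension of $K$, Lemma~\ref{basic}(iii) gives
\begin{equation}\label{cut}
\ddeg_{\bm a}P\ =\ \ddeg P_{+a,\x g_\rho},\quad\text{eventually}.
\end{equation}

\subsection{Constructing extensions}
\begin{lem}[{\cite[6.2.1]{adh}}]\label{algclosure}
The algebraic closure of $K$, with the unique extension of the derivation and any extension of the valuation, has small derivation.
\end{lem}

The value group of this extension is the divisible hull $\Q\Gamma$.

A pc-sequence $(a_\rho)$ in $K$ has \emph{d-algebraic type over $K$} if $G(b_\sigma)\pconv0$ for some $G\in K\{Y\}$ and some equivalent pc-sequence $(b_\sigma)$ in $K$; note that then $G\notin K$.
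Those $G$ of least complexity for which such a $(b_\sigma)$ exists are the \emph{minimal d-polynomials of $(a_\rho)$ over $K$}.
If there is no such $G$, then $(a_\rho)$ has \emph{d-transcendental type over $K$}.

\begin{lem}[{\cite[6.9.1, 6.9.3]{adh}}]\label{adjoin}
Suppose that the derivation of $\bm k$ is nontrivial, and let $(a_\rho)$ be a divergent pc-sequence in $K$.
\begin{enumerate}
\item If $(a_\rho)$ has d-transcendental type over $K$, then there is an immediate extension $K\langle\ell\rangle$ with $a_\rho\pconv\ell$ and $\ell$ d-transcendental over $K$.
For every pseudolimit $b$ of $(a_\rho)$ in an extension $M$ of $K$, some embedding $K\langle\ell\rangle\to M$ over $K$ sends $\ell$ to $b$.
\item If $G$ is a minimal d-polynomial of $(a_\rho)$ over $K$, then there is an immediate extension $K\langle\ell\rangle$ with $a_\rho\pconv\ell$ and $G(\ell)=0$.
For every pseudolimit $b$ of $(a_\rho)$ in an extension $M$ of $K$ with $G(b)=0$, some embedding $K\langle\ell\rangle\to M$ over $K$ sends $\ell$ to $b$.
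\end{enumerate}
\end{lem}

When the derivation of $\bm k$ is nontrivial, this has two consequences that we use freely.
If $K$ is maximal, then it has no divergent pc-sequence.
And $K$ is d-algebraically maximal exactly when it has no divergent pc-sequence of d-algebraic type.

\subsection{Differential-henselianity}
\begin{thm}[{\cite[7.0.1]{adh}}]\label{maxdh}
If $K$ is d-algebraically maximal and $\bm k$ is linearly surjective, then $K$ is d-henselian.
\end{thm}

We also need the following standard observation (see \cite[Lemma~7.1.1]{adh}).

\begin{lem}\label{zero}
If $K$ is d-henselian and $\ddeg P=1$, then $P$ has a zero in $\ca O$.
\end{lem}
\begin{proof}
Scale $P$ so that $P\asymp1$.
Its image in $\bm k\{Y\}$ has degree $1$, and hence a zero $\bar u$ with $u\in\ca O$.
Then $(P_{+u})_0\prec1$ and $(P_{+u})_1\asymp1$, so $P(u+y)=0$ for some $y\prec1$ in $K$.
\end{proof}

\section{Main results}\label{sec:main}

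This section deduces the theorems of the introduction from the next proposition.
Its proof, in \S\ref{sec:proof}, uses nothing from the present section.

\begin{prop}\label{key}
Suppose that the derivation of $\bm k$ is nontrivial.
If $G$ is a minimal d-polynomial over $K$ of a divergent pc-sequence $(a_\rho)$ in $K$, then $\ddeg_{\bm a}G=1$.
\end{prop}

\subsection{Uniqueness of maximal immediate extensions}

\begin{lem}\label{root}
Let $K$, $(a_\rho)$, and $G$ be as in Proposition~\ref{key}, and let $L$ be a d-henselian extension of $K$ containing a pseudolimit $a$ of $(a_\rho)$.
Then some zero of $G$ in $L$ is a pseudolimit of $(a_\rho)$.
\end{lem}
\begin{proof}
Put $P\coloneqq G_{+a}$; we may assume that $P_0=G(a)\neq0$.
By Proposition~\ref{key} and \eqref{cut}, eventually $\ddeg P_{\x g_\rho}=1$, and so $P_0\prece P_{1,\x g_\rho}$.
Theorem~\ref{equalizer}, for degrees $1$ and $0$, gives $h\in L^{\x}$ with $P_{1,\x h}\asymp P_0$.
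As $v_{P_1}$ is strictly increasing, $h\prece g_\rho$ eventually.
Thus $\ddeg P_{\x h}\les1$ by Lemma~\ref{basic}(ii), and equality holds because $P_{1,\x h}\asymp P_0$.
Lemma~\ref{zero} gives $y\prece1$ in $L$ with $G(a+hy)=0$, and $a_\rho\pconv a+hy$ by \eqref{plim}.
\end{proof}

\begin{lem}\label{embed}
Let $L$ and $M$ be d-henselian extensions of $K$, with $L$ immediate over $K$ and $M$ d-algebraically maximal.
If $L$ is d-algebraic over $K$ or $M$ is maximal, then $L$ embeds into $M$ over $K$.
\end{lem}
\begin{proof}
Zorn's Lemma gives a differential field $F$ with $K\subseteq F\subseteq L$ and an embedding $F\to M$ over $K$ that extends to no larger such field.
Identify $F$ with its image.
The residue field of $F$ is that of $L$, so its derivation is nontrivial.
Suppose that $a\in L\setminus F$, and take a divergent pc-sequence $(a_\rho)$ in $F$ with $a_\rho\pconv a$.

If $(a_\rho)$ has d-transcendental type over $F$, then $a$ is d-transcendental over $F$ by Lemma~\ref{adjoin}(i).
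So $M$ is maximal and contains a pseudolimit of $(a_\rho)$, and the same lemma embeds $F\langle a\rangle$ into $M$ over $F$.

Otherwise, $(a_\rho)$ has a minimal d-polynomial $G$ over $F$.
It then has d-algebraic type over $M$, and hence a pseudolimit in $M$.
By Lemma~\ref{root}, there are zeros $b\in L$ and $b^*\in M$ of $G$ that are pseudolimits of $(a_\rho)$.
Then $b\notin F$, and $F\langle b\rangle\cong F\langle b^*\rangle$ over $F$ by Lemma~\ref{adjoin}(ii).

Both cases contradict the choice of $F$, so $F=L$.
\end{proof}

\begin{thm}\label{unique}
Suppose that $\bm k$ is linearly surjective.
Then, up to isomorphism over $K$, there is exactly one maximal immediate extension of $K$, and exactly one d-algebraic immediate extension of $K$ that is d-algebraically maximal.
\end{thm}
\begin{proof}
Extensions of both kinds exist by Zorn's Lemma.
Let $L$ and $M$ be two of the same kind.
They are d-henselian by Theorem~\ref{maxdh}, so Lemma~\ref{embed} embeds $L$ into $M$ over $K$.
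Now $M$ is an immediate extension of the image of $L$, and in the second case a d-algebraic one.
The maximality assumption on $L$ therefore makes the embedding surjective.
\end{proof}

\subsection{Fields with few constants}
The next lemma is a form of \cite[Lemma~7.5.5]{adh}.

\begin{lem}\label{count}
Let $K$ be d-henselian with few constants.
If $P\in K\{Y\}^{\neq}$ has order at most $r$, $P(0)=0$, and $\ddeg P=1$, then the zeros of $P$ in $\ca O\setminus\{0\}$ have at most $r$ distinct valuations.
\end{lem}
\begin{proof}
Let $y$ be such a zero.
By Lemma~\ref{basic}(ii) and $P(0)=0$ we have $\ddeg P_{\x y}=1$, so
\[
P_1(y)\ =\ -\sum_{i\ges2}P_{i,\x y}(1)\ \prec\ P_{1,\x y}.
\]
After scaling, d-henselianity applies to $P_1(y+yY)=P_1(y)+P_{1,\x y}$ and gives $\varepsilon\prec1$ in $K$ with $P_1(y+y\varepsilon)=0$.
Hence $vy$ is also the valuation of a zero of $P_1$.
The zeros of $P_1$ in $K$ form a $C$-vector space of dimension at most $r$.
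Since $v(C^{\x})=\{0\}$, nonzero elements with distinct valuations are $C$-linearly independent, and the bound follows.
\end{proof}

\begin{thm}\label{dhmax}
Every d-henselian $K$ with few constants is d-algebraically maximal.
\end{thm}
\begin{proof}
Otherwise, $K$ has a divergent pc-sequence $(a_\rho)$ with a minimal d-polynomial $G$, say of order $r$.
By Proposition~\ref{key}, we may assume that $\ddeg G_{+a_\rho,\x g_\rho}=1$ for all $\rho$.
The balls $B_\rho\coloneqq a_\rho+g_\rho\ca O$ decrease, have empty intersection by \eqref{plim}, and each contain a zero of $G$ by Lemma~\ref{zero}.
So we can choose successively indices $\rho_0<\dots<\rho_{r+1}$ and zeros $z_i\in B_{\rho_i}$ of $G$ with $z_i\notin B_{\rho_{i+1}}$ for $i\les r$.
Then
\[
g_{\rho_{i+1}}\ \prec\ z_i-z_{r+1}\ \prece\ g_{\rho_i}\qquad(i=0,\dots,r).
\]
The d-polynomial $P\coloneqq G_{+z_{r+1},\x g_{\rho_0}}$ vanishes at $0$ and has dominant degree $1$ by Lemma~\ref{basic}(iii).
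Its $r+1$ zeros $(z_i-z_{r+1})/g_{\rho_0}$, for $i\les r$, lie in $\ca O\setminus\{0\}$ and have distinct valuations.
This contradicts Lemma~\ref{count}.
\end{proof}

\subsection{Differential-henselizations}
The following is a weak form of \cite[Lemmas~9.4.2 and 9.4.5]{adh}.

\begin{lem}\label{few}
If $K$ is asymptotic and the derivation of $\bm k$ is nontrivial, then every immediate extension $L$ of $K$ has few constants.
\end{lem}
\begin{proof}
If not, then $L$ has a nonzero constant $c\prec1$.
Write $c=b(1+\varepsilon)$ with $b\in K^{\x}$ and $\varepsilon\prec1$.
Then $b\prec1$ and $b'=-b\varepsilon'/(1+\varepsilon)\prec b$.
Take $u\in\ca O$ with $u'\asymp1$; as the derivation is small, $u\asymp1$.
Now $(bu)'=b'u+bu'\asymp b$, so $b'\prec(bu)'$ although $b\asymp bu$.
Thus $K$ is not asymptotic.
\end{proof}

\begin{thm}\label{dhens}
Every asymptotic $K$ with linearly surjective $\bm k$ has a d-henselization.
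It is minimal, and unique up to isomorphism over $K$.
\end{thm}
\begin{proof}
Let $\Kdh$ be a d-algebraic immediate extension of $K$ that is d-algebraically maximal; it is d-henselian by Theorem~\ref{maxdh}.
Every immediate d-henselian extension $M$ of $K$ is d-algebraically maximal by Lemma~\ref{few} and Theorem~\ref{dhmax}.
Hence $\Kdh$ embeds into $M$ over $K$ by Lemma~\ref{embed}, and if $M\subseteq\Kdh$, then $M=\Kdh$.
So $\Kdh$ is a minimal d-henselization of $K$.
Any other d-henselization embeds into $\Kdh$ over $K$, and this embedding is surjective by minimality.
\end{proof}

\section{Proof of Proposition~\ref{key}}\label{sec:proof}

\begin{ass}
In this section, the derivation of $\bm k$ is nontrivial, $(a_\rho)$ is a divergent pc-sequence in $K$, and $G$ is a minimal d-polynomial of $(a_\rho)$ over $K$, of order $r$.
\end{ass}

By Lemma~\ref{adjoin}(ii), fix an immediate extension $K\langle\ell\rangle$ of $K$ with $a_\rho\pconv\ell$ and $G(\ell)=0$.
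Let $L$ be its algebraic closure, which by Lemma~\ref{algclosure} we view as an extension of $K$ with value group $\Q\Gamma$.

The first lemma expresses the minimality of $G$ in terms of dominant degree.
It is essentially known (compare \cite[\S2.4]{pc}), and we prove it by the method of \cite[Lemma~6.8.1]{adh}.

\begin{lem}\label{lower}
If $A\in K\{Y\}^{\neq}$ and $c(A)<c(G)$, then $\ddeg_{\bm a}A=0$.
\end{lem}
\begin{proof}
Put $Q\coloneqq A_{+\ell}$.
For each $\rho$, divide $Q_{\x g_\rho}$ by a coefficient of least valuation, and let $D_\rho\in\bm k\{Y\}^{\neq}$ be the image of the result.
Over a differential field of characteristic $0$ with nontrivial derivation, no nonzero d-polynomial vanishes identically \cite[\S4.2]{adh}.
Applying this to $YD_\rho$ gives $u_\rho\asymp1$ in $K$ with $D_\rho(\bar u_\rho)\neq0$.
Set
\[
b_\rho\ \coloneqq\ a_{\rho+1}+g_\rho u_\rho\ \in\ K.
\]
Since $a_{\rho+1}-\ell\prec g_\rho$, the element $y_\rho\coloneqq(b_\rho-\ell)/g_\rho$ has residue $\bar u_\rho$.
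Hence $b_\rho-\ell\asymp g_\rho$, so $(b_\rho)$ is a pc-sequence equivalent to $(a_\rho)$, and
\[
A(b_\rho)\ =\ Q_{\x g_\rho}(y_\rho)\ \asymp\ Q_{\x g_\rho}.
\]
Suppose that $\ddeg_{\bm a}A\ges1$.
Then by \eqref{cut}, eventually $\ddeg Q_{\x g_\rho}\ges1$, and thus
\[
v\big(A(b_\rho)\big)\ =\ \min\{v_{Q_i}(vg_\rho): i\ges1,\ Q_i\neq0\}.
\]
Each of these finitely many functions $v_{Q_i}$ is strictly increasing, so $A(b_\rho)\pconv0$.
This contradicts the minimality of $G$.
\end{proof}

The second lemma is the substitute for Rolle's theorem.
Its point is that $A$ has coefficients in $K$, although $\ell$ and $e$ are only in $L$.

\begin{lem}\label{rolle}
Let $e\in L^{\x}$ satisfy $e'/e\in K$ and $\ddeg G_{+\ell,\x e}\ges2$.
Then there is $A\in K\{Y\}^{\neq}$ with $c(A)<c(G)$ and $\ddeg A_{+\ell,\x e}\ges1$.
\end{lem}
\begin{proof}
Put $Q\coloneqq G_{+\ell,\x e}$.
Choose a monomial of degree at least $2$ whose coefficient in $Q$ has valuation $v(Q)$, and a variable $Y^{(j)}$ occurring in it.
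Positive integers have valuation $0$, so this monomial contributes to $\partial Q/\partial Y^{(j)}$ a term of positive degree and valuation $v(Q)$, and no term has smaller valuation.
Hence $\partial Q/\partial Y^{(j)}$ is nonzero of dominant degree at least $1$.

Since $(\ell+eY)^{(k)}=\ell^{(k)}+\sum_{i\les k}\binom{k}{i}e^{(k-i)}Y^{(i)}$, the chain rule gives
\[
\frac{\partial Q}{\partial Y^{(j)}}\ =\ e\,A_{+\ell,\x e},
\qquad\text{where}\qquad
A\ \coloneqq\ \sum_{k=j}^{r}\binom{k}{j}\frac{e^{(k-j)}}{e}\,\frac{\partial G}{\partial Y^{(k)}}.
\]
Thus $A\neq0$ and $\ddeg A_{+\ell,\x e}\ges1$.
From $e'\in Ke$ we get $e^{(n)}\in Ke$ for all $n$ by induction, so $A\in K\{Y\}$.
Finally, $A$ has order at most $r$, its degree in $Y^{(r)}$ is at most that of $G$, and its total degree is less than that of $G$.
Therefore $c(A)<c(G)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Put $P\coloneqq G_{+\ell}$, so $P_0=0$.
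By \eqref{cut}, we must show that $\ddeg P_{\x g_\rho}=1$ eventually.

The d-polynomial $S\coloneqq\partial G/\partial Y^{(r)}$ is nonzero and $c(S)<c(G)$, so $\ddeg_{\bm a}S=0$ by Lemma~\ref{lower}.
By \eqref{cut}, this forces $S(\ell)\neq0$.
As $S(\ell)$ is the coefficient of $Y^{(r)}$ in $P_1$, we have $P_1\neq0$.

Let $I\coloneqq\{i\ges2:P_i\neq0\}$.
If $I$ is empty, then $P=P_1$ and we are done, so assume that it is not.
For each $i\in I$, Theorem~\ref{equalizer} applied in $L$ shows that $v_{P_i}-v_{P_1}$ is strictly increasing and vanishes at some $\alpha_i\in\Q\Gamma$.
Let $\alpha\coloneqq\max_{i\in I}\alpha_i$.
Take $n\ges1$ and $b\in K^{\x}$ with $vb=n\alpha$, and then $e\in L$ with $e^n=b$.
Thus
\[
ve=\alpha\qquad\text{and}\qquad e'/e=b'/(nb)\in K.
\]
By the choice of $\alpha$, we have $P_{i,\x e}\prece P_{1,\x e}$ for all $i\in I$, with $\asymp$ for at least one $i$.
We also have $P_{i,\x g}\prec P_{1,\x g}$ for all $i\in I$ and all nonzero $g\prec e$.
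Since $P_0=0$, this says that
\begin{equation}\label{threshold}
\ddeg P_{\x e}\ges2,\qquad\text{and}\qquad\ddeg P_{\x g}=1\ \text{ whenever }\ 0\neq g\prec e.
\end{equation}

Lemma~\ref{rolle} now gives $A\in K\{Y\}^{\neq}$ with $c(A)<c(G)$ and $\ddeg A_{+\ell,\x e}\ges1$.
By Lemma~\ref{lower} and \eqref{cut}, $\ddeg A_{+\ell,\x g_\rho}=0$ for all sufficiently large $\rho$.
For these $\rho$, Lemma~\ref{basic}(ii) applied in $L$ forces $g_\rho\prec e$, and then $\ddeg P_{\x g_\rho}=1$ by \eqref{threshold}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{adh}
M.~Aschenbrenner, L.~van den Dries, and J.~van der Hoeven,
\emph{Asymptotic Differential Algebra and Model Theory of Transseries},
Annals of Mathematics Studies, vol.~195, Princeton University Press, 2017.
arXiv:1509.02588.

\bibitem{maximext}
M.~Aschenbrenner, L.~van den Dries, and J.~van der Hoeven,
\emph{Maximal immediate extensions of valued differential fields},
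Proc. London Math. Soc. \textbf{117} (2018), 376--406.
arXiv:1701.06691.

\bibitem{dpc}
L.~van den Dries and N.~Pynn-Coates,
\emph{On the uniqueness of maximal immediate extensions of valued differential fields},
J. Algebra \textbf{519} (2019), 87--100.
arXiv:1707.07034.

\bibitem{kaplansky}
I.~Kaplansky,
\emph{Maximal fields with valuations},
Duke Math. J. \textbf{9} (1942), 303--321.

\bibitem{pc}
N.~Pynn-Coates,
\emph{Differential-henselianity and maximality of asymptotic valued differential fields},
Pacific J. Math. \textbf{308} (2020), no.~1.
arXiv:1805.05890.

\bibitem{scanlon}
T.~Scanlon,
\emph{A model complete theory of valued $D$-fields},
J. Symbolic Logic \textbf{65} (2000), 1758--1784.

\end{thebibliography}

\end{document}
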